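# In Symmetric Teams of Prime-Power Size, Optima Survive Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

Emmons et al. (2022) proved that locally optimal symmetric strategy profiles of common-payoff games are Nash equilibria. A Nash equilibrium, however, can vanish under an arbitrarily small change of payoffs. We strengthen their conclusion to strategic stability, with no genericity assumption. Consider a totally symmetric team of $n$ players with a unique symmetric optimum. We show that the equilibrium component of this optimum survives every small change to the common payoff, including changes that break the symmetry. It is guaranteed to survive *all* small payoff changes, including those that give the players different objectives, *if and only if $n$ is a prime power*. The positive results are special cases of a theorem about local optima under arbitrary groups of symmetries. We determine exactly which groups always give the first guarantee and which orbit sizes always give the second.

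## 1. Introduction

We study *common-payoff* games, or *teams*, in which all players maximize one objective. Teams of interchangeable agents are often trained with shared parameters, so that learning is local search over symmetric strategy profiles. Emmons et al. (2022) showed that every local optimum of this search is a Nash equilibrium. Tewolde et al. (2025) allowed symmetries that rename actions and showed that finding a symmetric equilibrium of a team is exactly as hard as gradient descent. The underlying mechanism is the principle of symmetric criticality (Palais, 1979).

Deployed teams are never exactly symmetric, and their members rarely have exactly the same objective. Emmons et al. address this by observing that the optimum remains a $2\epsilon$-Nash equilibrium when payoffs move by $\epsilon$. As they note, this holds for every Nash equilibrium. It leaves open the possibility that all *exact* equilibria of the perturbed game are far away and have very different payoffs.

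This paper asks whether symmetric optimality rules that out. Informally, our main result is that *if the sizes of the player orbits are powers of one prime, then the equilibrium component of a strict local symmetric optimum survives every small change to the common payoff. If the component contains no other symmetric profile, it survives every small change to the individual payoffs.* Section 4 gives the precise statement, which also covers sets of optima and other orbit sizes. Section 5 gives matching counterexamples. The appendices contain the full proofs.

The closest stability results concern different objects. Carbonell-Nicolau and McLean (2014) show that the *unrestricted* maximizers of a potential contain a strategically stable set. Demichelis and Ritzberger (2003) show that the index of an *asymptotically stable* component is its Euler characteristic. Neither result covers symmetric optima, because mixed symmetric optima are typically saddles of the unrestricted problem (Emmons et al., 2022, Section 5). Evolutionarily stable strategies of two-player games are known to be proper (van Damme, 1991). More recently, Anagnostides et al. (2025) compute refinements in potential games, and Çelik et al. (2026) study payoff robustness for totally mixed symmetric equilibria that arise from stable ecologies. To our knowledge, the dependence of stability on the arithmetic of the team size is new.

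Our tools are classical: index pairs (Conley, 1978), Smith theory, and Oliver's (1975) theorem on group actions on disks. Related arguments single out prime powers in decision-tree complexity (Kahn et al., 1984) and in envy-free division (Avvakumov and Karasev, 2021).

## 2. Motivating Examples

Suppose two robots approach a one-lane bridge and enter it with probabilities $x$ and $y$. The team loses 1 if both enter, so the payoff is $-xy$. The unique symmetric optimum is $(0,0)$. If we add $\epsilon x-\epsilon y$ to the payoff, the only equilibrium is $(1,0)$. The optimum itself has not survived. Its connected set of equilibria $\{xy=0\}$ has, and so has its payoff. This is why our robustness results concern components of equilibria.

Next, consider this symmetric team:

| | $a$ | $b$ | $c$ |
|---|---|---|---|
| $a$ | 0 | 0 | −1 |
| $b$ | 0 | 0 | 1 |
| $c$ | −1 | 1 | 0 |

A shared strategy $x$ earns $2x_c(x_b-x_a)$, so $(a,a)$ is a local symmetric optimum with payoff 0. Now pay the team $\epsilon$ for each player who chooses $b$. Then $a$ is strictly dominated, and every equilibrium pays about $1/2$ or about $1$. The whole component of $(a,a)$ has disappeared. This optimum lay on a plateau with an uphill exit, and a stability theorem must exclude such plateaus.

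Finally, consider why the team size could matter. Under total symmetry, a profile that splits the team into two groups of sizes $k$ and $n-k$ has $\binom nk$ equivalent copies. For $n=4$, these counts are 4 and 6. Both are even, so asymmetric equilibria cannot cancel a single symmetric one in a signed count. For $n=6$, the counts are 6, 15, and 20, and $1-6-15+20=0$.

## 3. Preliminaries: Symmetries and Stability

### 3.1 Symmetric Teams

A common-payoff game has players $N=\{1,\dots,n\}$, finite action sets $A_i$, and strategy space $\Sigma=\prod_i\Delta(A_i)$. We write $U$ for the expected common payoff, a multilinear polynomial. A *symmetry* is a permutation $\rho$ of $N$ with $A_{\rho(i)}=A_i$ for all $i$ and $U(s_{\rho(1)},\dots,s_{\rho(n)})=U(s)$ for all $s$.

Let $\mathcal P$ be a set of symmetries, and let $G$ be the group it generates. We write $X^G$ for the points of a set $X$ that are fixed by all of $G$. The *$\mathcal P$-invariant* profiles are those in $\Sigma^G$. In such a profile, players in the same orbit use the same strategy, so $\Sigma^G$ depends only on the orbits. A game is *totally symmetric* if every permutation is a symmetry.

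**Definition 3.1.** A finite group $G$ is an *Oliver group* if there is no chain $P\trianglelefteq Q\trianglelefteq G$ in which $Q/P$ is cyclic and each of $P$ and $G/Q$ has prime-power order.

We count 1 as a power of every prime. Cyclic groups, dihedral groups, and groups of prime-power order are non-Oliver. The alternating group $A_5$ is Oliver.

### 3.2 Stability of Equilibria

The Nash equilibria of a game form finitely many compact connected *components*. In a team, $U$ is constant on each component (Appendix A). An *$\epsilon$-perturbation* changes each player's payoff at each action profile by at most $\epsilon$. It need not preserve any symmetry.

**Definition 3.2.** A component $C$ is *essential* if, for every neighborhood $O$ of $C$, there is an $\epsilon>0$ such that every $\epsilon$-perturbation has an exact Nash equilibrium in $O$. It is *team-essential* if this holds for the perturbations that are themselves common-payoff games.

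The *index* $\operatorname{ind}(C)$ is the fixed-point index of $C$ under the map in which every player takes a projected gradient step on their own payoff. A component with nonzero index is essential (see McLennan, 2018).

A completely mixed profile $s$ is *$\epsilon$-proper* if $s_i(a)\le\epsilon s_i(b)$ whenever $a$ is a worse reply than $b$ for player $i$. A limit of such profiles as $\epsilon\to0$ is a *proper equilibrium* (Myerson, 1978).

## 4. Symmetric Peaks are Strategically Stable

We first exclude the plateaus of Section 2. Throughout, $\chi$ denotes the Euler characteristic.

**Definition 4.1.** A *peak* is a nonempty compact connected set $M\subseteq\Sigma^G$ that is exactly the set of maximizers of $U$ on some neighborhood of $M$ in $\Sigma^G$. By the theorem of Emmons et al., $M$ lies in a component $C$ of Nash equilibria. The peak is *solitary* if $C\cap\Sigma^G=M$ and $\chi(M)=1$.

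Every strict local optimum in $\Sigma^G$ is a peak, and every global optimum in $\Sigma^G$ belongs to a peak. A local optimum that is an isolated equilibrium is solitary. Because $U$ is constant on $C$, the set of global optima in $\Sigma^G$ is solitary whenever it is a single point or, more generally, contractible.

**Theorem 4.2.** *Let $\mathcal P$ be a set of symmetries of a common-payoff game. Let $M$ be a peak, and let $C$ be its component.*

*(a) $M$ contains a proper equilibrium.*

*(b) If all orbit sizes of $\mathcal P$ are powers of one prime $p$, then $C$ is team-essential.*

*(c) If all orbit sizes are powers of $p$ and $M$ is solitary, then $\operatorname{ind}(C)\equiv1\pmod p$. In particular, $C$ is essential.*

*(d) If $M$ is solitary and some non-Oliver group of symmetries has the same orbits as $\mathcal P$, then $C$ is team-essential.*

*Proof sketch.* Appendix B gives the full argument. Part (a) adapts Kohlberg and Mertens's (1986) existence proof for proper equilibria.

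For the other parts, we isolate $C$ between two superlevel sets $Y\subseteq X$ of a slightly modified payoff. The index of $C$ is $\chi(X)-\chi(Y)$. If common-payoff perturbations can remove $C$, gradient ascent pushes $X$ into $Y$, so the pair $(X,Y)$ has zero homology. Among symmetric profiles, however, the peak lies in a piece of $X$ that is disconnected from $Y$. Under the stated conditions on the group, fixed-point theorems transfer this obstruction from the symmetric profiles to the whole strategy space. ∎

### 4.1 Applications of the Theorem

**Example 4.3.** Suppose eight interchangeable agents share a mixed strategy over contingency plans, and training reaches a peak. After deployment, their hardware differs slightly, which perturbs the common payoff asymmetrically. By part (b), the deployed game has an exact equilibrium near $C$, whose payoff is close to the training payoff. If the peak is solitary, part (c) gives the same guarantee even when the agents' owners have slightly different objectives.

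For regular equilibria, such conclusions follow from the implicit function theorem. Theorem 4.2 needs no regularity. This matters in sequential problems, where unreached decisions routinely create continua of equilibria.

Forcing the players to tremble, each in their own way, is a common-payoff perturbation. Hence, under (b) or (d), $C$ contains a stable set in the sense of Kohlberg and Mertens (1986). Under (c), $C$ is also uniformly hyperstable, since Govindan and Wilson (2005) show that this property is equivalent to nonzero index.

### 4.2 Extending the Theorem to Renamed Actions

The proof uses only that $G$ permutes the coordinates of $\Sigma$ and preserves $\Sigma$ and $U$. Theorem 4.2 therefore holds for the more general symmetries of Tewolde et al. (2025), with orbits taken on player–action pairs.

## 5. When Can a Small Perturbation Destroy a Symmetric Optimum?

We now show that the conditions on the symmetries in parts (c) and (d) are needed, even for global optima. The condition in (c) is sharp for every list of orbit sizes.

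**Theorem 5.1.** *Partition $N$ into blocks whose sizes are not all powers of one prime. There is a common-payoff game, symmetric under all permutations within blocks, whose globally optimal invariant profiles form a solitary peak with an inessential component. If there is only one block, the peak is a single pure profile.*

In the construction, any player can veto a project that pays off only under asymmetric play. We design the project so that its profitable profiles have Euler characteristic 1. Small conflicts of interest can then remove every equilibrium whose payoff is near that of a veto. The use of outside options and redundant actions to remove a component follows Hauk and Hurkens (2002), Govindan and Wilson (2005), and Pahl and Pimienta (2024). The new difficulty is to do this in a symmetric team, at its optimum.

The condition in (d) is sharp for abstract groups.

**Theorem 5.2.** *Every Oliver group $G$ acts by symmetries on some common-payoff game with two actions per player in which the optimal $G$-invariant profile is unique, is an isolated Nash equilibrium, and is not team-essential.*

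Here we turn a fixed-point-free action on a disk into a polynomial with a removable stationary point, and then simulate that polynomial by a team. In a related spirit, but without symmetry or common payoffs, Pahl (2026) realizes every integer as the index of an isolated equilibrium.

**Corollary 5.3.** *Fix $n\ge2$, and consider totally symmetric $n$-player teams with a unique symmetric optimum. The component of the optimum is always team-essential. It is essential in every such team if and only if $n$ is a prime power.*

*Proof.* Apply Theorem 4.2(d) to the group generated by an $n$-cycle. Then apply Theorems 4.2(c) and 5.1. ∎

## 6. Conclusion

Symmetric optimization yields more than a Nash equilibrium. Every peak contains a proper equilibrium, and under conditions on the symmetry group, its component survives asymmetric perturbations. The extent of this protection depends on arithmetic. Teams of five, seven, eight, or nine players have a guarantee against slightly misaligned objectives that teams of six lack.

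Several questions remain. We have not determined whether Theorem 4.2(b), which allows non-solitary peaks, extends to other orbit sizes. Theorem 5.2 chooses the action of $G$, so it does not classify individual permutation groups. Finally, our results concern mixed strategies and give no explicit bound on the size of the tolerated perturbation.

## Appendix A. Background for the Proofs

We write $\chi(X,Y)=\chi(X)-\chi(Y)$ and use the following published results.

**(F1) Semialgebraic sets** (Bochnak et al., 1998; Durfee, 1983; Park and Suh, 1998). A compact semialgebraic set has finitely many components, each connected by piecewise $C^1$ paths. If a continuous semialgebraic function $f$ on it has maximum $c$, then the inclusion $\{f=c\}\subseteq\{f\ge c-\delta\}$ is a homotopy equivalence for all small $\delta>0$. A pair of compact semialgebraic sets invariant under a finite linear group $G$ is a finite $G$-CW pair.

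**(F2) Fixed sets** (Bredon, 1972, Chapter III, and the Lefschetz trace formula). Let $(X,Y)$ be a finite $G$-CW pair.

1. If $G$ is a $p$-group, then $\chi(X,Y)\equiv\chi(X^G,Y^G)\pmod p$.
2. If $G$ is a $p$-group and $H_*(X,Y;\mathbb F_p)=0$, then $H_*(X^G,Y^G;\mathbb F_p)=0$.
3. If $G$ is cyclic and $H_*(X,Y;\mathbb Q)=0$, then $\chi(X^G,Y^G)=0$.

**(F3) Lefschetz–Hopf theorem** (see McLennan, 2018). A self-map of a compact polyhedron $X$ that is homotopic to the identity has total fixed-point index $\chi(X)$.

**(F4) Hopf extension theorem** (see Krasnosel'skii and Zabreiko, 1984). Let $O\subset\mathbb R^m$ be bounded, open, and connected. A continuous nowhere-zero vector field on $\partial O$ of degree zero extends to one on $\overline O$.

**(F5) Oliver's theorem** (Oliver, 1975). Every Oliver group acts smoothly on some closed disk with no point fixed by the whole group.

Let $K$ be a closed convex set. We call $y\in K$ *stationary on $K$ for a vector $\xi$* if $\xi\cdot(z-y)\le0$ for all $z\in K$. It is stationary for a function $f$ if it is stationary for $\nabla f(y)$. This is a closed condition on $(y,\xi)$. Hence a compact set of non-stationary pairs remains non-stationary under small changes of $\xi$.

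The equilibria of a team are the stationary points of $U$ on $\Sigma$. Along a $C^1$ path of equilibria $s(t)$, the function $t'\mapsto\nabla U(s(t))\cdot s(t')$ is maximal at $t'=t$, so $\frac{d}{dt}U(s(t))=0$. By (F1), $U$ is constant on components, and there are finitely many equilibrium payoffs.

## Appendix B. Proofs of Section 4 Results

The first lemma is symmetric criticality. With $K=\Sigma$ and $f=U$, it recovers the theorem of Emmons et al.

**Lemma B.1.** *Let $K$ be closed and convex, let $f$ be $C^1$, and let both be $G$-invariant. A point $s$ that is stationary for $f$ on $K^G$ is stationary on $K$.*

*Proof.* The vector $\nabla f(s)$ is fixed by $G$. For $z\in K$, let $\bar z\in K^G$ be its average over $G$. Then $\nabla f(s)\cdot(z-s)=\nabla f(s)\cdot(\bar z-s)\le0$. ∎

**Lemma B.2.** *Let $K$ be compact and convex, let $f$ be $C^2$, and let $\alpha<\beta$. Let $X$ be an open and closed subset of $K\cap\{f\ge\alpha\}$, and let $Y=X\cap\{f\ge\beta\}$. Define $T(s)$ to be the point of $K$ nearest to $s+\eta\nabla f(s)$, where $\eta>0$ is small.*

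*Then $T$ is homotopic to the identity as a self-map of $(X,Y)$. If $X\cap\{f\le\beta\}$ contains no stationary point, then $H_*(X,Y;\mathbb Z)=0$.*

*Proof.* The fixed points of $T$ are the stationary points. The projection inequality gives $\nabla f(s)\cdot(Ts-s)\ge|Ts-s|^2/\eta$. By Taylor's theorem, for all small $\eta$,
$$f(Ts)\ge f(s)+|Ts-s|^2/(2\eta).$$
Shrinking $\eta$ to 0 therefore gives the required homotopy.

Under the last hypothesis, $f\circ T-f$ has a positive minimum on the compact set $X\cap\{f\le\beta\}$. So some iterate of $T$ maps $X$ into $Y$. This iterate induces both the identity and the zero map on $H_*(X,Y;\mathbb Z)$. ∎

**Lemma B.3.** *Let $M$ be a peak with component $C$. There are $G$-invariant compact semialgebraic sets $Y\subseteq X$ such that:*

1. *$\operatorname{ind}(C)=\chi(X,Y)$.*
2. *If $C$ is not team-essential, then $H_*(X,Y;\mathbb Z)=0$.*
3. *Some component of $X^G$ is disjoint from $Y$.*
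4. *If $M$ is solitary, then $\chi(X^G,Y^G)=1$.*

*Proof.* The group permutes the components and fixes $M$, so $C$ is invariant. By polynomial approximation and averaging, there is an invariant polynomial $h$ with $h>1$ on $C$ and $h<0$ on all other equilibria. Let $\psi$ be a $C^2$ piecewise polynomial that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. Put
$$f=U+\gamma\,\psi\circ h,\qquad c=U(C)+\gamma.$$
The compact set $\Sigma\cap\{0\le h\le1\}$ contains no equilibrium. So for small $\gamma>0$, the stationary points of $f$ on $\Sigma$ are exactly the equilibria, and $c$ is not an equilibrium payoff. Fix such a $\gamma$.

The peak $M$ is semialgebraic, being a component of a level set of $U$ on $\Sigma^G$. Let $R=\{s\in\Sigma^G:\operatorname{dist}(s,M)\le r\}$. Take $r>0$ so small that $h>1$ on $R$ and $M$ is the set of maximizers of $U$ on $R$. Then choose $\delta>0$ so small that:

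- the interval $[c-\delta,c+\delta]$ contains no equilibrium payoff;
- $f<c-\delta$ at the points of $R$ at distance exactly $r$ from $M$;
- the inclusion of $M$ in $X_0=R\cap\{f\ge c-\delta\}$ is a homotopy equivalence.

Define $X=\Sigma\cap\{f\ge c-\delta\}$ and $Y=\Sigma\cap\{f\ge c+\delta\}$. The stationary points in the band $\{|f-c|\le\delta\}$ are exactly the points of $C$.

(1) Apply (F3) to the map $T$ of Lemma B.2, first on $X$ and then on $Y$. Its fixed points in either set lie in the interior of that set relative to $\Sigma$, so their indices agree with those computed in $\Sigma$. Subtracting leaves the index of $C$ under $T$. This equals $\operatorname{ind}(C)$, because $\nabla f=\nabla U$ near $C$.

(2) Suppose that common payoffs $U_m\to U$ have no equilibrium in an open neighborhood $O$ of $C$. Shrink $O$ so that $h>1$ and $|f-c|<\delta/2$ on $O$. Take a smooth function $\omega$ that equals 1 on an open set $O'\supseteq C$ and whose support meets $\Sigma$ only inside $O$. Put $f_m=f+\omega\,(U_m-U)$.

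On $O'\cap\Sigma$ we have $\nabla f_m=\nabla U_m$, so $f_m$ has no stationary point there. The rest of the band is compact and contains no stationary point of $f$. For large $m$, it contains none of $f_m$ either. Also for large $m$, the superlevel sets of $f_m$ at $c-\delta$ and $c+\delta$ are $X$ and $Y$, and its band is that of $f$. This is because $f_m=f$ outside $O$ and $|f_m-c|<\delta$ on $O$. Now apply Lemma B.2 to $f_m$.

(3) The set $X_0$ is nonempty, open and closed in $X^G$, and disjoint from $Y$.

(4) By Lemma B.1, every point of the band that is stationary on $\Sigma^G$ lies in $C\cap\Sigma^G=M\subseteq X_0$. Lemma B.2 with $K=\Sigma^G$ gives $\chi(X^G\setminus X_0,Y^G)=0$. Hence $\chi(X^G,Y^G)=\chi(X_0)=\chi(M)=1$. ∎

**Proof of Theorem 4.2.**

(a) For each player $i$, take the convex hull of all permutations of the probability vector proportional to $(1,\epsilon,\dots,\epsilon^{|A_i|-1})$. Let $K_\epsilon$ be the product of these sets. It is invariant and converges to $\Sigma$ as $\epsilon\to0$.

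With $R$ as above, let $s^\epsilon$ maximize $U$ on $K_\epsilon\cap R$. The point of $K_\epsilon$ nearest to a given $s\in M$ is invariant and converges to $s$. So $s^\epsilon$ exists for small $\epsilon$, and all its limit points lie in $M$. For small $\epsilon$, it is therefore a local maximizer on $K_\epsilon^G$, and by Lemma B.1 it is stationary on $K_\epsilon$.

Thus $s_i^\epsilon$ is a mixture of vertices of player $i$'s polytope that maximize $U(\cdot,s^\epsilon_{-i})$. If $a$ is a worse reply than $b$, each such vertex gives $a$ at most $\epsilon$ times the weight of $b$. Otherwise, swapping the two weights would improve it. So $s^\epsilon$ is $\epsilon$-proper, and its limit points are proper.

(b) Let $P$ be a Sylow $p$-subgroup of $G$, and let $G_i$ and $P_i$ be the stabilizers of player $i$. Then
$$[G:P]\,[P:P_i]=[G:G_i]\,[G_i:P_i].$$
The orbit size $[G:G_i]$ is a power of $p$, and $p\nmid[G:P]$. Hence $[G:G_i]$ divides $[P:P_i]$. So $P$ has the same orbits as $G$, and we may assume that $G=P$.

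If $C$ were not team-essential, Lemma B.3(2) and (F2.2) would give $H_0(X^G,Y^G;\mathbb F_p)=0$. This contradicts Lemma B.3(3).

(c) Again we may assume that $G$ is a $p$-group. By Lemma B.3 and (F2.1),
$$\operatorname{ind}(C)=\chi(X,Y)\equiv\chi(X^G,Y^G)=1\pmod p.$$

(d) Replace $G$ by the non-Oliver group. Take $P\trianglelefteq Q\trianglelefteq G$ with $P$ a $p$-group, $Q/P$ cyclic, and $G/Q$ a $q$-group. Suppose that $C$ is not team-essential.

By Lemma B.3(2) and (F2.2), the finite pair $(X^P,Y^P)$ has zero homology over $\mathbb F_p$, and hence over $\mathbb Q$. Applying (F2.3) to $Q/P$ gives $\chi(X^Q,Y^Q)=0$. Applying (F2.1) to $G/Q$ gives $\chi(X^G,Y^G)\equiv0\pmod q$. This contradicts Lemma B.3(4). ∎

## Appendix C. Proofs of Section 5 Results

### C.1 Proof of Theorem 5.1

Let the blocks have sizes $n_j$, and let $G$ be the group of all permutations within blocks. The hypothesis forces $n\ge5$.

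The numbers $\binom{n_j}{k}$ with $0<k<n_j$ have greatest common divisor 1. Indeed, for each prime $p$, some $n_j$ equals $p^em$ with $m>1$ and $p\nmid m$. Lucas's theorem then gives $p\nmid\binom{n_j}{p^e}$.

**Step 1: The project.** For a set $Z$ of pure profiles, let $\langle Z\rangle$ be the set of mixed profiles that land in $Z$ with probability 1. It is a cell complex with one cell for each nonempty product set contained in $Z$. We build $Z$ from $G$-invariant pieces of two kinds. Each piece uses its own fresh alphabet of moves.

- The first kind uses two moves $b,b'$. Exactly $k$ players of block $j$ play $b$, where $0<k<n_j$, and everyone else plays $b'$. Any two such profiles differ in at least two coordinates. The complex therefore consists of $\binom{n_j}{k}$ points.
- The second kind uses the alphabet $N\times\{0,1\}$. Its profiles are $((\rho(i),e_i))_{i\in N}$ with $\rho\in G$ and $\sum_ie_i\in\{1,2\}$. The complex consists of $|G|$ disjoint graphs, each with $n+\binom n2$ vertices and $2\binom n2$ edges. Its Euler characteristic is negative.

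Complexes of different pieces are disjoint, and no cell joins them. Every large integer is a sum of numbers $\binom{n_j}{k}$ with $0<k<n_j$. So by taking many pieces of the second kind and suitable pieces of the first kind, we obtain $\chi(\langle Z\rangle)=1$.

No profile in $Z$ is invariant. An invariant mixed profile has an invariant pure profile in its support, so $\langle Z\rangle$ has no invariant point.

Let $B$ consist of all moves used in $Z$ and one extra move $\dagger$. On $\Delta(B)^N$, define the common payoff
$$V(\theta)=\Pr\nolimits_\theta[Z]-(1-\delta).$$
Fix $\delta\in(0,1)$ so small that $V<0$ on invariant profiles, $0$ is not an equilibrium payoff of $V$, and $\chi(\{V\ge0\})=1$. The last condition is possible by (F1).

Let $\Theta=\Delta(B)^{N\setminus\{1\}}$. For $y\in\Theta$, let $g(y)=\max_{b\in B}V(b,y)$, and let $\mathrm{BR}(y)$ be player 1's set of mixed best replies. The projection of $\{V\ge0\}$ onto $L=\{g\ge0\}$ has compact convex fibers. By the Vietoris–Begle theorem it preserves rational cohomology, so $\chi(L)=1$.

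The set $\{g<0\}$ is path-connected. Moving $y_2$ straight toward $\dagger$ never increases $g$, and $g=\delta-1$ whenever $y_2=\dagger$. Pushing paths slightly toward the barycenter shows that $O=\{g<0\}\cap\operatorname{int}\Theta$ is also connected. Interiors here are taken in the affine hull.

**Step 2: A vector field.** We construct a continuous field $W$ on $\Theta$ with three properties:

1. For each $y$, we have $y+tW(y)\in\Theta$ for all small $t>0$.
2. If $g(y)=0$ and $\theta_1\in\mathrm{BR}(y)$, then $\nabla_yV(\theta_1,y)\cdot W(y)>0$.
3. If $g(y)\le0$, then $W(y)\ne0$.

Suppose $g(y)=0$. No profile $(\theta_1,y)$ with $\theta_1\in\mathrm{BR}(y)$ is an equilibrium of $V$. So each has some $z\in\Theta$ with $\nabla_yV(\theta_1,y)\cdot(z-y)>0$. By the minimax theorem, one $z$ works for all these $\theta_1$, and we may take it in $\operatorname{int}\Theta$. The same $z$ works near $y$, since $\mathrm{BR}(y')\subseteq\mathrm{BR}(y)$ for nearby $y'$. A partition of unity gives a continuous map $\varphi:\Theta\to\operatorname{int}\Theta$ such that $W_0=\varphi-\mathrm{id}$ has properties 1 and 2.

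By compactness, there is a $\kappa>0$ such that $\nabla_yV(\theta_1,y)\cdot W_0(y)\ge\kappa$ whenever $0\le g(y)\le\kappa$ and $\theta_1\in\mathrm{BR}(y)$. Taylor's theorem then shows that $\mathrm{id}+tW_0$ maps $L$ into $L$ for all small $t\ge0$.

For $0<t\le1$, these maps all have the same fixed points as $\varphi$, and none lies on $\{g=0\}$ or on $\partial\Theta$. By (F3), the index of $\varphi$ on $\{g>0\}$ is $\chi(L)=1$. Its total index is $\chi(\Theta)=1$. So $W_0$ has degree zero on $O$. By (F4), we can change $W_0$ inside $O$ so that it has no zero there. The result is $W$.

Consider the compact set $\mathcal K$ of pairs $(y,\xi)$ of the following two types:

- $g(y)\le0$ and $\xi=W(y)$;
- $g(y)=0$ and $\xi=\lambda\nabla_yV(\theta_1,y)+(1-\lambda)W(y)$, with $\theta_1\in\mathrm{BR}(y)$ and $\lambda\in[0,1]$.

Every such pair has $\xi\cdot W(y)>0$, so by property 1 it is non-stationary. Hence there is a $\zeta>0$ such that
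$$(y,\xi)\in\mathcal K\ \text{ and }\ |\xi'-\xi|\le\zeta\quad\Longrightarrow\quad y\text{ is not stationary for }\xi'.\tag{$*$}$$

**Step 3: The game.** Choose a finite set $\Lambda\subset\Delta(B)$ so fine that $|W(\hat y)-W(y)|\le\zeta/n$ whenever each $\hat y_j$ is a point of $\Lambda$ nearest to $y_j$.

Each player $i$ either *vetoes* or chooses a move $b_i\in B$ together with *forecasts* $(\ell_{ij})_{j\in N}\in\Lambda^N$. The common payoff is 0 if anyone vetoes and is $V(b_1,\dots,b_n)$ otherwise. Forecasts do not affect it, and the game is $G$-symmetric.

Let $r_i$ be the probability that $i$ does not veto, and let $\theta_i$ be the conditional distribution of $b_i$, chosen arbitrarily if $r_i=0$. Then
$$U=V(\theta)\prod_ir_i.$$
On invariant profiles $U\le0$, with equality exactly when some block vetoes with probability 1. This set $M$ of optima is star-shaped about the all-veto profile, so it is a solitary peak. With one block, it is a single point. On its component $C$, we have $U=0$.

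**Step 4: The perturbation.** Charge player 1 the amount $\epsilon$ for not vetoing. Give each player $i\ge2$ a bonus $\epsilon v_i$, defined as follows. If $i$ vetoes, then $v_i=0$. If $i$ does not veto but another player $j\ge2$ does, then $v_i=c_0$. Otherwise,
$$v_i=c_0+W_{i,b_i}(\hat y^i)-\sum_{j\notin\{1,i\}}|\ell_{ij}-\mathbf e_{b_j}|^2.$$
Here $\mathbf e_b$ is the vertex of $\Delta(B)$ for move $b$, and $W_{i,b}$ is the coordinate of $W$ for player $i$ and move $b$. For each $j\ge2$, the component $\hat y^i_j$ is the forecast about $j$ made by a fixed player outside $\{1,i,j\}$. The constant $c_0$ is so large that $v_i\ge1$ whenever $i$ does not veto.

Consider any equilibrium of the perturbed game. We claim that $r_i=1$ for all $i\ge2$. If $r_1=0$, player $i$ earns at least $\epsilon$ by not vetoing and 0 by vetoing. If $r_1>0$, player 1's option to veto gives $U\ge\epsilon r_1>0$. Player $i$'s equilibrium payoff is then positive, so again vetoing is not a best reply.

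Write $y=\theta_{-1}$. The expected payoff of a player $i\ge2$ is now a term that depends on the move plus a term for each forecast. Since
$$\mathbb E|\ell_{ij}-\mathbf e_{b_j}|^2=|\ell_{ij}-y_j|^2+\text{constant},$$
every scored forecast in use is a point of $\Lambda$ nearest to $y_j$. So the vector $w=(\mathbb E\,W_{i,b}(\hat y^i))_{i,b}$ satisfies $|w-W(y)|\le\zeta$. Optimality of the moves says that $y$ is stationary on $\Theta$ for
$$\lambda\nabla_yV(\theta_1,y)+(1-\lambda)w,\qquad\lambda=\frac{r_1}{r_1+\epsilon}.$$

Suppose that such equilibria approach $C$ along a sequence $\epsilon\to0$. Then $U\to0$ along the sequence. Pass to a subsequence on which $y$, $\theta_1$, $w$, and $\lambda$ converge and one of the following cases always holds.

- If $r_1=0$, then $\lambda=0$ and $g(y)\le\epsilon$. The limit contradicts $(*)$ for a pair of the first type.
- If $r_1>0$, then $\theta_1\in\mathrm{BR}(y)$. Moreover, $g(y)=\epsilon$ when $r_1<1$, and $g(y)=U$ when $r_1=1$. So $g(y)\to0$, and the limit contradicts $(*)$ for a pair of the second type.

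Hence $C$ is not essential. ∎

### C.2 Proof of Theorem 5.2

**Step 1: Two polynomials on a simplex.** Take the disk from (F5). By the Mostow–Palais theorem, a compact smooth $G$-manifold embeds equivariantly in a linear representation (Bredon, 1972, Chapter VI). Every representation embeds in $E=\{x\in\mathbb R^I:\sum_ix_i=0\}$ when $I$ is a disjoint union of sufficiently many copies of $G$.

Take a thin invariant tubular neighborhood of the embedded disk and round its corners equivariantly. A disk bundle over a disk is trivial, so the result is an invariant, smooth, full-dimensional closed ball $L\subset E$ that misses $E^G$.

The disk theorem (Hirsch, 1976, Chapter 8) gives a diffeomorphism $h$ of $E$ that maps $L$ to the unit ball and is the identity outside a compact set. Let $\psi=1-|h|^2$, and let $\varphi$ be the average of $\psi$ over $G$. Both functions are positive inside $L$ and negative outside it. On $\partial L$, both gradients are positive multiples of the inner normal. The only critical point of $\psi$ lies inside $L$.

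Shrink this picture and translate it to the barycenter of $\Delta=\Delta(I)$, so that $L$ and the support of $h$ lie in $\operatorname{int}\Delta$. On $\partial\Delta$, the gradient of $\psi$ then points toward the barycenter. For small $\eta>0$, cover $\Delta$ by the compact sets $D_+=\{\psi\ge\eta\}$, $D_0=\{|\psi|\le\eta\}$, and $D_-=\{\psi\le-\eta\}$. Then:

1. On $D_+$, we have $\varphi,\psi>0$.
2. The set $D_0$ lies in $\operatorname{int}\Delta$, and $\nabla\varphi\cdot\nabla\psi>0$ on it.
3. On $D_-$, we have $\varphi,\psi<0$, and no point is stationary for $\psi$ on $\Delta$.
4. On $\Delta^G$, we have $\varphi<0$.

With the three sets held fixed, these properties survive $C^1$-small changes of $\varphi$ and $\psi$. By approximation and averaging, we may assume that both are polynomials and that $\varphi$ is invariant.

**Step 2: A removable stationary point.** Choose $k\ge\max(2,\deg\psi)$ and $d>\max(k,\deg\varphi)$. For nonzero $x\in\mathbb R^I_{\ge0}$, write $r=\sum_ix_i$ and $\theta=x/r$. Define the polynomials
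$$F(x)=r^d\varphi(\theta),\qquad F_t(x)=F(x)+t\,r^k\psi(\theta)+\tau r,$$
where $0<\tau\le t\le1$ and $\tau$ will depend on $t$. The polynomial $F$ is invariant, and it is negative at nonzero invariant points of the orthant.

The origin is the only stationary point of $F$ on the orthant. At any other, the radial derivative would force $\varphi(\theta)=0$. Then $\theta\in D_0$, so $\theta$ is interior and $\nabla\varphi(\theta)\neq0$, a contradiction.

We claim that $F_t$ has no stationary point on the orthant if $\tau$ is small enough. The origin is not stationary, since all partial derivatives there equal $\tau$. At a stationary point $x\ne0$,
$$d\,r^{d-1}\varphi(\theta)+tk\,r^{k-1}\psi(\theta)+\tau=0,$$
and $\theta$ is stationary on $\Delta$ for $\psi+(r^{d-k}/t)\varphi$. The first condition excludes $\theta\in D_+$, and the second excludes $\theta\in D_0$. On $D_-$, the first condition gives
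$$tk\,r^{k-1}\min_{D_-}|\psi|\le\tau.$$
For small $\tau$, this makes $r^{d-k}/t$ so small that the second condition contradicts property 3. Fix such a $\tau$ for each $t$.

**Step 3: Simulation by a team.** The players are the pairs $(i,j)$ with $i\in I$ and $0\le j\le d$, and $G$ acts through $I$. Each player has two actions. We parametrize the mixed strategy of $(i,0)$ by $x_i\in[0,1]$. For $j\ge1$, we parametrize that of $(i,j)$ affinely by $z^j_i\in[-1,1]$. Any polynomial that is affine in each of these variables separately is the expected payoff of a team.

For a polynomial $\Phi$ on $\mathbb R^I$ of degree at most $d$, let $\hat\Phi(z^1,\dots,z^d)$ be its polarization. This is the unique symmetric function that is affine in each vector $z^j$ and satisfies $\hat\Phi(x,\dots,x)=\Phi(x)$. Put $w^j=z^j-x$ and
$$S(w)=\sum_{j=1}^d\sum_{(i,i')}w^j_iw^j_{i'},$$
where $(i,i')$ runs over ordered pairs of distinct elements in the same copy of $G$. Define
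$$U_\Phi(x,z)=\sum_{j=1}^d\hat\Phi(z^1,\dots,z^{j-1},x,z^{j+1},\dots,z^d)-(d-1)\hat\Phi(z)-\kappa S(w).$$
This polynomial is affine in each scalar variable, and it is invariant when $\Phi$ is. When we expand it in $w$, the linear terms cancel. Thus
$$U_\Phi=\Phi(x)+R_\Phi(x,w)-\kappa S(w),$$
where $R_\Phi$ depends linearly on $\Phi$ and each of its monomials has degree at least 2 in $w$.

The coefficients of $F$ and of all $F_t$ are uniformly bounded. So we can fix $\kappa>0$ such that, for all these $\Phi$ and on the whole strategy space,
$$|R_\Phi|\le\tfrac\kappa2|w|^2,\qquad|\nabla_wR_\Phi|\le\kappa|w|.$$
The matrix of $S$ has eigenvalue $|G|-1$ on invariant vectors and $-1$ on their orthogonal complement. Hence $|\nabla S(w)|\ge2|w|$ for all $w$, and $S(w)\ge|w|^2$ for invariant $w$.

On invariant profiles, $U_F\le F(x)-\frac\kappa2|w|^2$. So the profile $s^*$ with $x=0$ and $z=0$ is the unique optimal invariant profile of $U_F$.

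Finally, let $O$ be the neighborhood of $s^*$ on which all $x_i<1$ and all $|z_i^j|<1$. At an equilibrium of $U_\Phi$ in $O$, the players with $j\ge1$ are mixing, so $\nabla_wR_\Phi=\kappa\nabla S$. The bounds above force $w=0$. At $w=0$ we have $\nabla_xU_\Phi=\nabla\Phi(x)$, so $x$ is stationary for $\Phi$ on the orthant.

By Step 2, $s^*$ is the only equilibrium of $U_F$ in $O$, while $U_{F_t}$ has no equilibrium in $O$. Since $U_{F_t}\to U_F$ as $t\to0$, the component $\{s^*\}$ is not team-essential. ∎
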